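\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\numberwithin{equation}{section}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\supp}{supp}
\newcommand{\V}{\mathbf{V}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{\,#1\mid#2\,\}}
\newcommand{\vv}[1]{\langle#1\rangle}
\newcommand{\es}{\varnothing}
\newcommand{\ci}{\subseteq}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title{Congruence lattices detect Mal'cev conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

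\begin{abstract}
For a Mal'cev condition $\Sigma$, let $\Con\Sigma$ be the class of lattices isomorphic to the congruence lattice of an algebra satisfying $\Sigma$. If $\Sigma$ implies $\Sigma'$, then $\Con\Sigma\ci\Con\Sigma'$. We prove the converse for idempotent linear conditions, whenever $\Sigma$ is written in two variables and $\Sigma'$ forces a nontrivial congruence identity. This applies to Mal'cev, majority, near-unanimity, Pixley, J\'onsson, Gumm, and Hagemann--Mitschke terms, and to their combinations.

One lattice tests all $\Sigma'$ at once, namely the congruence lattice of the free algebra $F$ for $\Sigma$ on $\aleph_{\omega+1}$ generators. If $\Con B\cong\Con F$ and $B$ lies in a variety with a nontrivial congruence identity, then \emph{every idempotent linear condition satisfied by $B$ is a consequence of $\Sigma$}.

When $\Sigma$ is congruence-distributive, no restriction on the idempotent linear condition $\Sigma'$ is needed: $\Con\Sigma\ci\Con\Sigma'$ if and only if $\Sigma$ implies $\Sigma'$ or $\Sigma'$ holds in semilattices.
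\end{abstract}

\maketitle

\section{Introduction}

G.~Gr\"atzer and F.~Wehrung \cite{GrWe} applied their box product to the Congruence Lattice Characterization Problem. They showed that the class of semilattices $\Conc L$, with $L$ a lattice with zero, is closed under tensor products, and they posed problems comparing this class with related ones. Wehrung \cite{CLP} later found a distributive algebraic lattice that is not the congruence lattice of a lattice, and P.~R\r{u}\v{z}i\v{c}ka \cite{Ruz} reduced the number of its compact elements to $\aleph_2$.

So even among distributive lattices, the supply of congruence lattices depends on the algebras we allow. Several instances of this dependence are known. Extending \cite{PTW}, R\r{u}\v{z}i\v{c}ka, J.~T\r{u}ma, and Wehrung \cite{RTW} proved that the congruence lattice of a large free bounded lattice is not that of any algebra with permutable congruences. M.~Plo\v{s}\v{c}ica \cite{Plo} proved that the congruence lattice of a large free majority algebra is not that of any lattice; this is the closest predecessor of our work. P.~Gillibert \cite{Gil} showed that, under a mild hypothesis, a variety of lattices is determined up to duality by its congruence lattices.

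In this paper, we prove a general theorem of this kind: the abstract congruence lattice of a large free algebra records which Mal'cev conditions fail in it.

A \emph{linear condition} is a finite set $\Sigma$ of identities, in operation symbols of positive arity, such that each side of each identity has at most one occurrence of an operation symbol. We always require $\Sigma$ to contain the idempotent law for each of its symbols, and to define a nontrivial variety $\V(\Sigma)$. We call $\Sigma$ \emph{binary} if only two variables occur in it. All the conditions named in the abstract are binary, once the number and the arity of the terms are fixed.

An algebra \emph{satisfies} $\Sigma$ if it has term operations obeying $\Sigma$. We say that $\Sigma$ \emph{implies} $\Sigma'$ if $\V(\Sigma)$ has terms obeying $\Sigma'$. We denote by $\Con\Sigma$ the class of lattices isomorphic to $\Con B$ for some algebra $B$, of any similarity type, satisfying $\Sigma$.

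\begin{TA}
Let $\Sigma$ be a binary linear condition, and let $F$ be the free algebra of $\V(\Sigma)$ on $\aleph_{\omega+1}$ generators. Let $B$ be an algebra in a variety with a nontrivial congruence identity. If $\Con B\cong\Con F$, then every linear condition satisfied by $B$ is implied by $\Sigma$.
\end{TA}

\begin{TB}
Let $\Sigma$ and $\Sigma'$ be linear conditions, with $\Sigma$ binary.
\begin{enumerate}
\item[(i)] If $\Sigma'$ fails in semilattices, then $\Con\Sigma\ci\Con\Sigma'$ if and only if $\Sigma$ implies $\Sigma'$.
\item[(ii)] If $\Sigma'$ holds in semilattices and $\V(\Sigma)$ is congruence-distributive, then $\Con\Sigma\ci\Con\Sigma'$.
\end{enumerate}
\end{TB}

Thus the comparison of these classes of infinite lattices is reduced to a question about identities. For example, the classes given by near-unanimity terms increase strictly with the arity, although all their members are distributive. Also, the congruence lattice of a large free Pixley algebra is not that of any lattice, ring, or module (Corollary~\ref{C:examples}). Neither ``binary'' nor the hypothesis on $B$ can be omitted from Theorem~A, see Section~\ref{S:disc}.

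The proof of Theorem~A has two parts, which meet in a configuration in $B$ that we call a \emph{bridge}. In Section~\ref{S:terms}, we use a bridge to translate terms of $B$ into terms of $\V(\Sigma)$. In Sections \ref{S:nil}--\ref{S:exist}, we prove that a congruence identity forces a bridge to exist.

Some of the tools have earlier models. Lemmas \ref{L:evap} and~\ref{L:erosion} descend from the Evaporation Lemma and the Erosion Lemma of \cite{CLP}; see also \cite{Plo,Ruz}. The use of three independent copies in Section~\ref{S:terms} comes from \cite{PTW,RTW}, and Lemma~\ref{L:inv} is akin to elimination of imaginaries in model theory. Semilattice-valued distances go back to B.~J\'onsson, see \cite{RTW}.

For a term $h$ of arity $r$ and $U\ci\set{1,\dots,r}$, let $h_U(x,z)$ be obtained by putting $z$ in the places in $U$ and $x$ in the others. An idempotent term $h$ is a \emph{Hobby--McKenzie term} if for every nonempty $U$ there is an identity $h_{U'}=h_{U''}$ with $U\ci U'$ and $U\not\ci U''$. We use the following theorem of D.~Hobby and R.~McKenzie \cite{HM} and K.~A. Kearnes and E.~W. Kiss \cite{KK}.
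\begin{quote}
\emph{For a variety, the following are equivalent: it satisfies a nontrivial congruence identity; it satisfies an idempotent Mal'cev condition that fails in semilattices; it has a Hobby--McKenzie term.}
\end{quote}

An ordinal is the set of the smaller ordinals. We write $\Conc A$ for the semilattice of compact congruences of $A$. A homomorphism \emph{kills} a congruence if its kernel contains it. Until the end of Section~\ref{S:exist}, $\Sigma$ is a fixed binary linear condition and $\V=\V(\Sigma)$.

\section{Varieties defined by binary linear conditions}\label{S:lin}

We need three facts about $\V$. The first is a folklore amalgamation property.

\begin{lemma}\label{L:glue}
Let $A_1,\dots,A_r\in\V$, and assume that any two of them intersect in a common subalgebra. Then their union carries an algebra of $\V$ in which every $A_i$ is a subalgebra.
\end{lemma}

\begin{proof}
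Order the union linearly. If the arguments of a basic operation $f$ lie in one $A_i$, evaluate there. Assume that they do not. If there are exactly two distinct arguments $a<b$, form a term $q(x,y)$ from $f$ by writing $x$ for $a$ and $y$ for $b$. Give $f$ the value $b$ if $\V$ satisfies $q=y$, and the value $a$ otherwise. In the remaining cases, return the first argument.

An identity of $\Sigma$ is evaluated at two elements. It holds if they lie in one $A_i$. Otherwise, call them $a<b$, and name the corresponding variables $x$ and $y$. Each side has the value $b$ if it equals $y$ in $\V$, and the value $a$ if it does not. So the two sides agree.
\end{proof}

For $C\in\V$, a \emph{$C$-algebra} is a member of $\V$ with a distinguished homomorphism from $C$. A \emph{$C$-map} is a homomorphism commuting with the distinguished ones. We write $*$ for the coproduct of $C$-algebras, and $[a_1,\dots,a_n]$ for the map on a coproduct induced by $a_1,\dots,a_n$.

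\begin{lemma}\label{L:inv}
Let $Y$ be a $C$-algebra and let $\varepsilon$ be a congruence of $Y*Y$. For $C$-maps $a,b\colon Y\to A$, write $a\sim b$ if $[a,b]$ kills $\varepsilon$. Assume that $\sim$ is reflexive and transitive for every $C$-algebra $A$. Then there is a subalgebra $D$ of $Y$ such that $a\sim b$ if and only if $a$ and $b$ agree on $D$.
\end{lemma}

\begin{proof}
Let $P=(Y*Y)/\varepsilon$, with the canonical maps $i_0,i_1\colon Y\to P$. By reflexivity, $i_0$ and $i_1$ have a common left inverse. So they are embeddings, and $i_0(y)=i_1(y')$ implies that $y=y'$. Put $D=\setm{y}{i_0(y)=i_1(y)}$. If $a\sim b$, then $[a,b]$ factors through $P$, so $a$ and $b$ agree on $D$.

Let $Q$ be the pushout of two copies of $Y$ over $D$, with the maps $j_0,j_1$. The canonical map $Q\to P$ shows that $j_0$ and $j_1$ are embeddings whose images meet exactly in the image of $D$. Take copies $Y_0,Y_1,Y_2$ of $Y$, any two meeting in $D$. Place a copy of $P$ over $Y_0,Y_1$, another over $Y_1,Y_2$, and a copy of $Q$ over $Y_0,Y_2$, with no further overlaps. Apply Lemma~\ref{L:glue} to these three algebras.

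In the resulting algebra, the embeddings $e_i$ of $Y$ onto $Y_i$ satisfy $e_0\sim e_1\sim e_2$. Hence $e_0\sim e_2$, that is, $j_0\sim j_1$. Any $a$ and $b$ that agree on $D$ factor through $j_0$ and $j_1$, and therefore $a\sim b$.
\end{proof}

The next lemma removes parameters from identities.

\begin{lemma}\label{L:tags}
Let $C$ be a subalgebra of $X\in\V$, let $Y$ be the coproduct of $n$ copies of the $C$-algebra $X$, and let $\nabla=[\mathrm{id},\dots,\mathrm{id}]\colon Y\to X$. For every $g\in Y$ with $\nabla(g)\notin C$, there is an $n$-ary term $g^\flat$ of $\V$ with the following property. If $\varphi,\psi\colon\set{1,\dots,n}\to\set{1,\dots,m}$ and
\[
[a_{\varphi1},\dots,a_{\varphi n}](g)=[a_{\psi1},\dots,a_{\psi n}](g)
\]
for all $C$-algebras $A$ and all $C$-maps $a_1,\dots,a_m\colon X\to A$, then $\V$ satisfies
\[
g^\flat(x_{\varphi1},\dots,x_{\varphi n})=g^\flat(x_{\psi1},\dots,x_{\psi n}).
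\]
\end{lemma}

\begin{proof}
Order $X$ linearly. For $G\in\V$, put $A=C\cup((X-C)\times G)$. The \emph{label} of $\vv{a,y}$ is $a$, and its \emph{tag} is $y$. An element of $C$ is its own label and has no tag.

We define a basic operation $f$ on $A$. The label $a$ of the value is obtained by applying $f$ to the labels of the arguments. If $a\notin C$, the tag is given by the first applicable rule:
\begin{enumerate}
\item[(a)] if all labels are equal, apply $f$ to the tags;
\item[(b)] if some argument has label $a$, copy the tag of the first such argument;
\item[(c)] among the labels outside $C$, find the least, and copy the tag of the first argument with this label.
\end{enumerate}

Evaluate an identity of $\Sigma$ at $e,e'\in A$. The two sides have the same label $a$, and we may assume that $a\notin C$. If $e$ and $e'$ have the same label, then the tags agree since $G\in\V$. Otherwise, both sides have the tag of whichever of $e$ and $e'$ has label $a$, if there is one. If there is none, then both variables occur on both sides, and (c) makes the same choice on each. So $A\in\V$.

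For $y\in G$, the map $b_y\colon X\to A$ that attaches the tag $y$ to all elements outside $C$ is a $C$-map. The choices in (a)--(c) depend on labels only. By induction on an expression of $g$ in terms of the copies of $X$, we obtain, whenever $\nabla(g)\notin C$, a term $g^\flat$ such that
\[
[b_{y_1},\dots,b_{y_n}](g)=\vv{\nabla(g),g^\flat(y_1,\dots,y_n)}
\]
for all $G$ and all $y_1,\dots,y_n\in G$. Now let $G$ be free on $m$ generators.
\end{proof}

\section{Congruences of the free algebra}\label{S:free}

Put $\kappa=\aleph_{\omega+1}$. Let $F$ be the algebra of $\V$ freely generated by the set $\kappa$, and let $S=\Conc F$. For $X\ci\kappa$, let $F(X)$ be the subalgebra generated by $X$.

An element $e\in S$ is \emph{supported} by $X$ if it is generated by pairs from $F(X)$. For every $e$, we fix a finite set $\supp e$ that supports it. A \emph{substitution} is a map $\sigma\colon\kappa\to\kappa$. It extends to an endomorphism of $F$, and it induces a $\set{\vee,0}$-endomorphism $e\mapsto\sigma e$ of $S$. The element $\sigma e$ depends only on the restriction of $\sigma$ to a set supporting $e$.

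Kuratowski's Free Set Theorem \cite{Kur} states that if $|I|\geq\aleph_m$ and $\Lambda$ assigns a finite subset of $I$ to each $m$-element subset, then there is an $(m+1)$-element set $H\ci I$ such that $\nu\notin\Lambda(H-\set\nu)$ for all $\nu\in H$. We use it in the following form.

\begin{lemma}\label{L:kur}
Let $P_\nu$, for $\nu<\omega_\omega$, be pairwise disjoint finite subsets of $\kappa$, and let $n\geq2$. Let $\Lambda$ assign a finite subset of $\kappa$ to each set of $n-1$ indices. Then there is a set $H$ of $n$ indices such that $P_\nu\cap\Lambda(H-\set\nu)=\es$ for all $\nu\in H$.
\end{lemma}

\begin{proof}
Apply the theorem to $H'\mapsto\setm{\nu}{P_\nu\cap\Lambda(H')\neq\es}$.
\end{proof}

\begin{lemma}\label{L:evap}
Let $\kappa$ be the disjoint union of $Z,P_1,\dots,P_n,Q$, with $Z\neq\es$. Let $k\in S$ be supported by $Z$, let $e\in S$ be supported by $\kappa-Q$, and let $f_j\in S$ be supported by $Z\cup P_j\cup Q$, for $1\leq j\leq n$. Assume that for every $j$ there are substitutions $\sigma_j$ and $\tau_j$ such that
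\begin{enumerate}
\item[(i)] $\sigma_j$ maps $P_j$ into $Z$ and fixes all other generators;
\item[(ii)] $\tau_j$ maps $Q$ into $Z$ and fixes all other generators;
\item[(iii)] $\sigma_jf_j\leq k$ and $\tau_jf_j\leq k$.
\end{enumerate}
Then $e\leq k\vee f_1\vee\dots\vee f_n$ implies that $e\leq k$.
\end{lemma}

\begin{proof}
Let $C$, $X_j$, $Y$, and $H$ be the images in $F/k$ of $F(Z)$, $F(Z\cup P_j)$, $F(Z\cup Q)$, and $F(\kappa-Q)$, respectively. Applying $\sigma_j$, we see that $X_j\cap X_l=C$ for $j\neq l$.

Let $\theta_j$ consist of the pairs from $F(Z\cup P_j\cup Q)$ whose images under both $\sigma_j$ and $\tau_j$ belong to $k$. Put $H_j=F(Z\cup P_j\cup Q)/\theta_j$. The congruence $\theta_j$ agrees with $k$ on $F(Z\cup P_j)$ and on $F(Z\cup Q)$. So $X_j$ and $Y$ are subalgebras of $H_j$. Applying $\tau_j$, we see that they meet in $C$.

We can therefore arrange that $H\cap H_j=X_j$ and $H_j\cap H_l=Y$ for $j\neq l$. Lemma~\ref{L:glue} makes the union of $H,H_1,\dots,H_n$ an algebra of $\V$. The natural homomorphism from $F$ to this algebra kills $k$ and all the $f_j$, so it kills $e$. On $F(\kappa-Q)$, it is the projection onto $H$. Hence $e\leq k$.
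\end{proof}

Fix maps $l_0,l_1\colon\kappa-\set0\to\kappa$ with $l_i(\xi)<\xi$, such that every pair of ordinals below $\kappa$ equals $\vv{l_0(\xi),l_1(\xi)}$ for cofinally many $\xi$. A \emph{level} is an ordinal $\alpha$ with $0<\alpha<\kappa$. For $i<2$, let $\rho_i^\alpha$ be the substitution that sends $\xi$ to the first member of
\[
\xi,\ l_i(\xi),\ l_i(l_i(\xi)),\ \dots
\]
that is less than $\alpha$. Then $\rho_i^\alpha$ is a retraction onto $\alpha$, and
\begin{equation}\label{E:rho}
\rho_i^\alpha\rho_i^\beta=\rho_i^\alpha\quad\text{for }\alpha\leq\beta.
\end{equation}

\section{Chains and bridges}\label{S:chains}

Until the end of Section~\ref{S:exist}, $B$ is an algebra with a fixed isomorphism $\Conc B\to S$. For $x,y\in B$, let $\delta(x,y)\in S$ correspond to the principal congruence generated by $\vv{x,y}$. Write $x\equiv_ky$ for $\delta(x,y)\leq k$; so $\equiv_0$ is equality.

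By a \emph{term} of $B$ we mean an idempotent term operation. Subalgebras of $B$ and compatibility of relations on $B$ refer to these operations. We use freely the triangle inequality for $\delta$ and the inequality
\[
\delta(t(x_1,\dots,x_n),t(y_1,\dots,y_n))\leq\delta(x_1,y_1)\vee\dots\vee\delta(x_n,y_n).
\]

\begin{definition}
A \emph{pattern} is a nonempty finite sequence $w=w_1\dots w_n$ of zeros and ones. A sequence $z_0,\dots,z_n$ in $B$ is a \emph{$w$-chain modulo $k$ at level $\alpha$} if
\[
\rho_{w_j}^\alpha\delta(z_{j-1},z_j)\leq\rho_{w_j}^\alpha k\quad\text{for }1\leq j\leq n.
\]
A pair $\vv{x,y}$ is \emph{$w$-short modulo $k$} if there is such a chain from $x$ to $y$ at every level. A \emph{bridge} is a triple $\vv{k,c,d}$ such that $\vv{c,d}$ is $01$-short modulo $k$ and $c\not\equiv_kd$.
\end{definition}

By \eqref{E:rho}, a chain at some level is a chain at all lower levels. So it is always enough to find chains at cofinally many levels. A chain remains a chain if $k$ is increased, or if an entry is replaced by a $\equiv_k$-congruent one. Applying a term entrywise to $w$-chains gives a $w$-chain.

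\begin{lemma}\label{L:short}\hfill
\begin{enumerate}
\item[(i)] Every pair in $B$ is $w$-short modulo $0$ for some $w$.
\item[(ii)] If $B$ has no bridge, and $\vv{x,y}$ is $w$-short modulo $k$ for some $w$ of length at most $2$, then $x\equiv_ky$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). By idempotence, $\delta(x,y)$ is contained in the congruence generated by finitely many pairs $\vv{\eta_0,\eta_1}$ of free generators. Let $\alpha$ exceed all of these generators. For each such pair, choose $\xi\geq\alpha$ with $l_i(\xi)=\eta_i$ for $i<2$. Then $\rho_i^\alpha$ identifies $\xi$ with $\eta_i$. Hence $\delta(x,y)\leq e_0\vee e_1$ for some $e_i\in S$ with $\rho_i^\alpha e_i=0$. Computing the corresponding join in $\Con B$, we get a chain from $x$ to $y$ at level $\alpha$. There are countably many patterns, so one of them occurs at cofinally many levels.

(ii). By repeating an entry or reversing the chain, we may assume that $w=01$.
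\end{proof}

\section{From a bridge to terms}\label{S:terms}

\begin{theorem}\label{T:terms}
If $B$ has a bridge, then every linear condition satisfied by $B$ is implied by $\Sigma$.
\end{theorem}

\begin{proof}
Given idempotent terms $f$ and $f'$, both can be recovered from
\[
f(f'(x_{11},\dots,x_{1s}),\dots,f'(x_{r1},\dots,x_{rs}))
\]
by identifying variables. So the terms of $B$ witnessing a linear condition, and also the variables, are obtained in this way from one term $t$, of arity $n$, say. It suffices to find an $n$-ary term of $\V$ that obeys every identity
\begin{equation}\label{E:minor}
t(x_{\varphi1},\dots,x_{\varphi n})=t(x_{\psi1},\dots,x_{\psi n})
\end{equation}
that holds in $B$.

\step{Step 1: independent copies of the bridge.}
Let $\vv{k,c,d}$ be a bridge. Choose increasing levels $\alpha_\nu$, for $\nu<\omega_\omega$, above the supports of $k$ and $\delta(c,d)$, and choose $01$-chains $c,u_\nu,d$ modulo $k$ at these levels. We may do this so that
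\[
P_\nu=(\supp\delta(c,u_\nu)\cup\supp\delta(u_\nu,d))-\alpha_\nu
\]
is contained in $\alpha_{\nu+1}$. The sets $P_\nu$ are then pairwise disjoint.

For a set $H'$ of $3n-1$ indices, let $\Lambda(H')$ be the union of the following sets:
\begin{itemize}
\item $\rho_0^{\alpha_\nu}(P_\nu)$, $\rho_1^{\alpha_\nu}(P_\nu)$, $\supp\delta(c,u_\nu)$, and $\supp\delta(u_\nu,d)$, for $\nu\in H'$;
\item the supports of all distances between two values of $t$ at arguments from $\setm{u_\nu}{\nu\in H'}$.
\end{itemize}
Lemma~\ref{L:kur} gives $3n$ indices, which we rename $1,\dots,3n$. Let $Z$ be the complement of $P_1\cup\dots\cup P_{3n}$, and put
\[
t_1=t(u_1,\dots,u_n),\quad t_2=t(u_{n+1},\dots,u_{2n}),\quad t_3=t(u_{2n+1},\dots,u_{3n}).
\]
We have arranged the following.
\begin{itemize}
\item $k$ and $\delta(c,d)$ are supported by $Z$.
\item $\delta(c,u_i)$ and $\delta(u_i,d)$ are supported by $Z\cup P_i$, and both $\rho_0^{\alpha_i}$ and $\rho_1^{\alpha_i}$ map $P_i$ into $Z$.
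\item $\delta(u_i,u_j)$ is supported by $Z\cup P_i\cup P_j$.
\item The distance between two of $t_1,t_2,t_3$ is supported by the complement of the $n$ sets $P_i$ that belong to the third.
\end{itemize}

\step{Step 2: points.}
Let $C$ be the image of $F(Z)$ in $F/k$. Let $X$ be the quotient of $F$ by the join of $k$ and all the $\delta(u_i,u_j)$. This is a $C$-algebra. A \emph{point} of a $C$-algebra $A$ is a $C$-map $X\to A$.

For points $a_1,\dots,a_{3n}$ of $A$, let $h=h[a_1,\dots,a_{3n}]\colon F\to A$ be the homomorphism that agrees on $Z\cup P_i$ with the composite $F\to X\to A$ given by $a_i$. Write $x\equiv_hy$ if $h$ kills $\delta(x,y)$. This is a congruence of $B$. The support of $\delta(u_i,u_j)$ shows that
\begin{equation}\label{E:same}
a_i=a_j\quad\text{implies}\quad u_i\equiv_hu_j.
\end{equation}

Define a homomorphism $F\to C$ by applying $\rho_0^{\alpha_i}$ on each $P_i$, fixing $Z$, and projecting. It kills $k$ and every $\delta(c,u_i)$, hence every $\delta(u_i,u_j)$. So it induces a point $p_0$ of $C$. In the same way, the $\rho_1^{\alpha_i}$ give a point $p_1$ of $C$. In particular, we may regard $C$ as a subalgebra of $X$. For points of $C$, we have
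\begin{equation}\label{E:ends}
a_i=p_0\text{ implies }u_i\equiv_hc,\qquad a_i=p_1\text{ implies }u_i\equiv_hd.
\end{equation}
Moreover, $c\not\equiv_hd$, because $h$ is then the projection onto $C$ on $F(Z)$.

\step{Step 3: a transitive relation.}
For $n$-tuples $\vec a,\vec b$ of points of $A$, write $\vec a\sim\vec b$ if $t_1\equiv_ht_2$ for $h=h[\vec a,\vec b,\vec e\,]$. By Step~1, this does not depend on $\vec e$. By \eqref{E:same}, $\sim$ is reflexive.

For $h=h[\vec a,\vec b,\vec e\,]$, the truth of $t_1\equiv_ht_3$ does not depend on $\vec b$. Replace $\vec b$ by $\vec e$; then $t_2\equiv_ht_3$ by \eqref{E:same}. This shows that $t_1\equiv_ht_3$ if and only if $\vec a\sim\vec e$. Similarly, replacing $\vec a$ by $\vec b$ shows that $t_2\equiv_ht_3$ if and only if $\vec b\sim\vec e$. Hence $\sim$ is transitive.

Let $Y$ be the coproduct of $n$ copies of $X$, and identify $n$-tuples of points with $C$-maps on $Y$. Map $F(Z\cup P_1\cup\dots\cup P_{2n})$ to $Y*Y$ by sending $Z\cup P_i$ into the $i$th copy of $X$. Let $\varepsilon$ be generated by the images of generating pairs of $\delta(t_1,t_2)$. Then $\vec a\sim\vec b$ if and only if $[\vec a,\vec b]$ kills $\varepsilon$. Lemma~\ref{L:inv} gives a subalgebra $D$ of $Y$ such that $\vec a\sim\vec b$ if and only if $\vec a$ and $\vec b$ agree on $D$.

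\step{Step 4: the term.}
By \eqref{E:ends} and idempotence, $\vv{p_0,\dots,p_0}\not\sim\vv{p_1,\dots,p_1}$. So there is $g\in D$ such that $p_0(\nabla(g))\neq p_1(\nabla(g))$. In particular, $\nabla(g)\notin C$.

Let \eqref{E:minor} hold in $B$. For any points $a_1,a_2,\dots$ of a $C$-algebra, \eqref{E:same} shows that
\[
\vv{a_{\varphi1},\dots,a_{\varphi n}}\sim\vv{a_{\psi1},\dots,a_{\psi n}},
\]
because, modulo $\equiv_h$, the elements $t_1$ and $t_2$ are the two sides of an instance of \eqref{E:minor}. These two maps therefore agree at $g$. By Lemma~\ref{L:tags}, the term $g^\flat$ obeys \eqref{E:minor} in $\V$.
\end{proof}

\section{Nilpotent sets of binary terms}\label{S:nil}

In this section and the next two, we assume that \emph{$B$ has a Hobby--McKenzie term and no bridge}. We shall reach a contradiction.

We write binary terms as $p(x,z)$, and multiply them by the rule $pq(x,z)=p(q(x,z),z)$. The empty product is the projection $x$. For a finite set $\Gamma$ of binary terms, $\Gamma^N$ is the set of products of $N$ members of $\Gamma$.

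We consider two ways of enlarging $\Gamma$, where $t$ is a ternary term:
\begin{enumerate}
\item[(P)] if $t(x,x,z)\in\Gamma$, add $t(x,z,z)$;
\item[(Q)] if $t(x,z,z)\in\Gamma$ and $t(z,x,z)\in\Gamma$, add $t(x,x,z)$.
\end{enumerate}

\begin{lemma}\label{L:HM}
If a family of finite sets of binary terms contains $\set z$ and is closed under \textup{(P)} and \textup{(Q)}, then one of its members contains $x$.
\end{lemma}

\begin{proof}
Let $h$ be a Hobby--McKenzie term, of arity $r$. Among the members $\Gamma$ containing $z$, choose one for which $\mathcal U=\setm{U}{h_U\in\Gamma}$ is maximal. The full set $\set{1,\dots,r}$ belongs to $\mathcal U$.

Let $U\in\mathcal U$ and $U\ci U'$. Form $t(x,y,z)$ from $h$ by putting $z$ on $U$, $y$ on $U'-U$, and $x$ elsewhere. By (P), $U'\in\mathcal U$.

Let $U,U'\in\mathcal U$. We can enlarge $U'$, without changing $U\cap U'$, so that $U\cup U'$ is the full set. Put $z$ on $U\cap U'$, $y$ on $U-U'$, and $x$ on $U'-U$. By (Q), $U\cap U'\in\mathcal U$.

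So $\mathcal U$ consists of all sets containing some $U_0$. The Hobby--McKenzie identity for $U_0$ rules out $U_0\neq\es$. Hence $x=h_\es\in\Gamma$.
\end{proof}

\begin{definition}
A \emph{system} is a family $R=(R_k\mid k\in S)$ of reflexive, symmetric, compatible relations on $B$, increasing with $k$, such that ${\equiv_k}\circ R_k\circ{\equiv_k}\ci R_k$. A chain \emph{lies in} $R_k$ if any two of its entries form a pair in $R_k$.

Let $R^w_k$ consist of the pairs that are joined, at every level, by a $w$-chain modulo $k$ lying in $R_k$. Let $R^{[n]}_k$ be the union of the $R^w_k$ with $w$ of length $n$. This is a symmetric relation.

A set of binary terms \emph{annihilates} a family $(R_k)$ of relations if $p(x,z)\equiv_kz$ for every $p$ in the set, every $k$, and every $\vv{z,x}\in R_k$. We call $\Gamma$ \emph{nilpotent on} the family if some $\Gamma^N$ annihilates it. We call $\Gamma$ \emph{locally nilpotent} if for all $x,z\in B$ there is $N$ such that $p(x,z)=z$ for all $p\in\Gamma^N$.
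\end{definition}

In both notions of nilpotence, $N$ may be increased, by idempotence.

\begin{lemma}\label{L:fold}
For every pattern $w$ of length $n\geq3$, there is a pattern $w^-$ of length $n-1$ with the following property. From the entries of any $w$-chain $z_0,\dots,z_n$, one can form two $w^-$-chains that start at $z_0$ and at $z_n$, respectively, and end at the same entry.
\end{lemma}

\begin{proof}
Choose $i<j$ with $w_i=w_j$. Move one marker from $z_0$ to $z_{i-1}$, and then another from $z_n$ to $z_j$. In one joint step, move them to $z_i$ and $z_{j-1}$. Finally, move the first marker to $z_{j-1}$. This takes $n-1$ steps.
\end{proof}

We call these two chains the \emph{halves} of the given chain, and their common end its \emph{meeting point}.

\begin{lemma}\label{L:P}
Let $\Delta$ be obtained from $\Gamma$ by \textup{(P)}.
\begin{enumerate}
\item[(i)] If $\Gamma$ is nilpotent on a system $R$, then $\Delta$ is nilpotent on every $R^{[n]}$.
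\item[(ii)] If $\Gamma$ is locally nilpotent, then so is $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every $p\in\Delta^N$, there are $p'\in\Gamma^N$ and a ternary term $f$ such that
\[
f(x,z,z)=p(x,z),\qquad f(x,x,z)=p'(x,z).
\]
Indeed, start with $f=x$. To multiply $p$ on the left by $g\in\Gamma$, replace $f$ by $g(f,z)$. To multiply it by $t(x,z,z)$, replace $f$ by $t(f(x,y,z),p'(y,z),z)$.

Take a $w$-chain from $z$ to $x$ of length $n\geq3$, with meeting point $s$. Let $(a_i)$ and $(b_i)$ be its halves, starting at $x$ and at $z$. Then $(f(a_i,b_i,z))$ is a $w^-$-chain from $p(x,z)$ to $p'(s,z)$. It lies in $R_k$ if the given chain does.

(i). Let $\Gamma^N$ annihilate $R$ and let $\vv{z,x}\in R_k^{[n]}$, with $n\geq3$. Then $p'(s,z)\equiv_kz$, so $\vv{z,p(x,z)}\in R_k^{[n-1]}$ for all $p\in\Delta^N$. Induct on $n$, starting with Lemma~\ref{L:short}(ii).

(ii). Let $\vv{z,x}$ be $w$-short modulo $0$, with $w$ of length $n\geq3$. At every level, the meeting point $s$ of a chosen chain satisfies $p'(s,z)=z$ for all $p'$ in some $\Gamma^N$. One $N$ serves at cofinally many levels. So, for each of the finitely many $p\in\Delta^N$, the pair $\vv{p(x,z),z}$ is $w^-$-short modulo $0$. Induct on $n$, using both parts of Lemma~\ref{L:short}.
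\end{proof}

\section{Erosion}\label{S:erosion}

We now treat a special case of (Q). This is where Lemma~\ref{L:evap} is used.

\begin{lemma}\label{L:erosion}
Let $\Gamma$ be nilpotent on a system $R$. Let $d$ be a ternary term such that $d(x,z,z)\in\Gamma$ and
\[
d(s,r,s)\equiv_ks\quad\text{for all }k\text{ and all }\vv{r,s}\in R_k\circ R_k.
\]
Then $\Delta=\Gamma\cup\set{d(x,x,z)}$ is nilpotent on every $R^{[n]}$.
\end{lemma}

\begin{proof}
We induct on $n$. For $n\leq2$, use Lemma~\ref{L:short}(ii). Let $n\geq3$, and choose $N$ such that $\Gamma^N$ annihilates $R$ and $\Delta^N$ annihilates $R^{[n-1]}$.

Fix $k$, a pattern $w$ of length $n$, a pair $\vv{o,y}\in R^w_k$, and terms $p_j,q_j,h_j\in\Delta^N$ for $1\leq j\leq n$. We abbreviate $p(r,o)$ to $p(r)$, and put
\[
y^*=h_n\cdots h_1\,q_1\cdots q_n\,p_n\cdots p_1(y).
\]
It suffices to prove that $\vv{o,y^*}\in R_k^{[n-1]}$, for then $\Delta^{(3n+1)N}$ annihilates $R^{[n]}$. Unless otherwise stated, chains are modulo $k$ and lie in $R_k$.

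\step{Step 1: auxiliary terms.}
For a product $p$ of members of $\Delta$, we define a ternary term $d_p$ by induction on a factorization. For the empty product, $d_p=x$. For $g\in\Gamma$, put $d_{gp}=g(d_p,z)$. For $g=d(x,x,z)$, put
\[
d_{gp}(x,x',z)=d(d_p(x,x',z),p(x',z),z).
\]
Then $d_p(x,x,z)=p(x,z)$, and $d_p(x,z,z)$ is a product of as many members of $\Gamma$ as $p$ has factors.

The set $Y=\setm{r}{\vv{o,r}\in R_k}$ is a subalgebra containing $o$ and $y$, and any two of its elements form a pair in $R_k\circ R_k$. So, for $p\in\Delta^N$ and $r,s\in Y$,
\begin{equation}\label{E:d}
d_p(r,r,o)=p(r),\qquad d_p(r,o,o)\equiv_ko,\qquad d_p(s,r,s)\equiv_ks,
\end{equation}
the last by induction on the factorization.

\step{Step 2: a hierarchy of chains.}
For every level $\alpha$, choose a $w$-chain $z^{0,\alpha}$ from $o$ to $y_0=y$ at level $\alpha$. For $1\leq j\leq n$, put $y_j=p_j(y_{j-1})$ and
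\[
z_0^{j,\alpha}=o,\qquad z_i^{j,\alpha}=d_{p_j}(y_{j-1},z_i^{j-1,\alpha},o)\quad(1\leq i\leq n).
\]
By \eqref{E:d}, $z^{j,\alpha}$ is a $w$-chain from $o$ to $y_j$ at level $\alpha$, with entries in $Y$. Let $s^{j,\alpha}$ be its meeting point.

Put $Y_0=Y$. For $1\leq j\leq n$, let $Y_j$ consist of the elements that are joined to $s^{j-1,\beta}$, at every level $\beta$, by a $w^-$-chain with entries in $Y$. By idempotence, $Y_j$ is a subalgebra. It contains $y_{j-1}$ and $o$, as witnessed by the halves $(a_i)$ and $(b_i)$ of $z^{j-1,\beta}$ starting at these elements. For $r\in Y$, the chain $(d_{p_j}(a_i,r,b_i))$ and \eqref{E:d} show that $d_{p_j}(y_{j-1},r,o)\in Y_j$. Thus the entries of $z^{j,\alpha}$ belong to $Y_j$. By induction on $l$,
\begin{equation}\label{E:Y}
\text{the entries of }z^{l,\alpha}\text{ belong to }Y_j\text{ whenever }j\leq l\leq n.
\end{equation}

\step{Step 3: nested polynomials.}
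Define $\Phi_n(v)=v$ and, for $j=n,\dots,1$,
\[
\Phi_{j-1}(r_j,\dots,r_n,v)=d_{q_j}\bigl(q_{j+1}\cdots q_n(r_j),\ \Phi_j(r_{j+1},\dots,r_n,v),\ o\bigr).
\]
By \eqref{E:d}, $\Phi_j(r,\dots,r)=q_{j+1}\cdots q_n(r)$. Again by \eqref{E:d}, on arguments from $Y$,
\begin{equation}\label{E:zero}
\Phi_j\equiv_ko\text{ if its first or its last argument is }o.
\end{equation}
Put $\Psi_j=h_j\cdots h_1(\Phi_0)$, so that $\Psi_0=\Phi_0$ and $\Psi_n(y_n,\dots,y_n)=y^*$.

\step{Step 4: the choice of parameters.}
Fix a level $\alpha$ above $\supp k$. Choose increasing levels $\alpha_\nu\geq\alpha$, for $\nu<\omega_\omega$, such that, with $x_\nu=z_1^{n,\alpha_\nu}$, the set
\[
P_\nu=\supp\delta(o,x_\nu)-\alpha_\nu
\]
is contained in $\alpha_{\nu+1}$. Let $\sigma_\nu$ agree with $\rho_{w_1}^{\alpha_\nu}$ on $P_\nu$ and fix all other generators.

Next, choose a level $\gamma$ above all the $\alpha_\nu$ and above the supports of all the elements $\delta(o,\Psi_n(x_{\nu_1},\dots,x_{\nu_n},y_n))$. Put $v_j=z_j^{n,\gamma}$ and
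\[
Q=\bigcup_{j=1}^n\supp\delta(v_{j-1},v_j)-\gamma.
\]
Let $\tau_j$ agree with $\rho_{w_j}^\gamma$ on $Q$ and fix all other generators. By the definition of a chain,
\begin{equation}\label{E:st}
\sigma_\nu\delta(o,x_\nu)\leq k,\qquad\tau_j\delta(v_{j-1},v_j)\leq k.
\end{equation}

For $1\leq j\leq n$, $\nu<\omega_\omega$, and a level $\beta$, put $s=s^{j-1,\beta}$ and
\[
e_{j,\nu}^\beta=\delta\bigl(\Phi_{j-1}(x_\nu,s,\dots,s,v_{j-1}),\ \Phi_{j-1}(x_\nu,s,\dots,s,v_j)\bigr).
\]
This is at most $\delta(v_{j-1},v_j)$. By \eqref{E:zero}, it is also at most $k\vee\delta(o,x_\nu)$.

Let $\iota$ be the last digit of $w^-$. The element $\rho_\iota^\beta e_{j,\nu}^\beta$ is supported by a finite subset of $\beta$, and each level supports fewer than $\kappa$ elements of $S$. By Fodor's Lemma, this element has the same value $f_{j,\nu}$ for cofinally many $\beta$. For large $\beta$, $\rho_\iota^\beta$ fixes both upper bounds just found. So they bound $f_{j,\nu}$, and \eqref{E:st} yields
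\begin{equation}\label{E:f}
\sigma_\nu f_{j,\nu}\leq k,\qquad\tau_jf_{j,\nu}\leq k.
\end{equation}

By Lemma~\ref{L:kur}, there are distinct indices $\nu_1,\dots,\nu_n$ such that, for $l\neq j$, the set $P_{\nu_l}$ is disjoint from
\[
\sigma_{\nu_j}(P_{\nu_j})\cup\bigcup_{i=1}^n\bigl(\tau_i(Q)\cup\supp f_{i,\nu_j}\bigr).
\]
To shorten the notation, write $x_j$ for $x_{\nu_j}$ and $f_j$ for $f_{j,\nu_j}$. Put $k_j=k\vee f_1\vee\dots\vee f_j$, with $k_0=k$.

\step{Step 5.}
We claim that, for $0\leq j\leq n$,
\begin{equation}\label{E:claim}
\Psi_j(x_1,\dots,x_j,r_{j+1},\dots,r_n,v_j)\equiv_{k_j}o\quad\text{for all }r_{j+1},\dots,r_n\in Y_j.
\end{equation}
For $j=0$, this follows from \eqref{E:zero}, as $v_0=o$. Let $j>0$, and put
\[
c=\Psi_{j-1}(x_1,\dots,x_j,r_{j+1},\dots,r_n,v_j).
\]
Take $\beta$ with $\rho_\iota^\beta e_{j,\nu_j}^\beta=f_j$, and put $s=s^{j-1,\beta}$. Moving $r_{j+1},\dots,r_n$ to $s$, we obtain a $w^-$-chain at level $\beta$, with entries in $Y$, from $c$ to
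\[
c'=\Psi_{j-1}(x_1,\dots,x_j,s,\dots,s,v_j).
\]

By \eqref{E:Y}, both $x_j$ and $s$ belong to $Y_{j-1}$. So the claim for $j-1$ gives
\[
\Psi_{j-1}(x_1,\dots,x_j,s,\dots,s,v_{j-1})\equiv_{k_{j-1}}o.
\]
The last argument enters $\Psi_{j-1}$ only through $\Phi_{j-1}(x_j,s,\dots,s,\cdot)$. Hence $\delta(c',o)\leq e_{j,\nu_j}^\beta\vee k_{j-1}$. As $f_j$ is supported by $\beta$, it follows that
\[
\rho_\iota^\beta\delta(c',o)\leq\rho_\iota^\beta k_j.
\]

The last step of our chain has digit $\iota$. So we may replace its last entry $c'$ by $o$, and obtain a $w^-$-chain modulo $k_j$. It still lies in $R_k$, because its entries belong to $Y$. This works for cofinally many $\beta$, so $\vv{o,c}\in R_{k_j}^{[n-1]}$. By the choice of $N$, we get $h_j(c)\equiv_{k_j}o$, which is \eqref{E:claim}.

\step{Step 6.}
Put $e=\delta(o,\Psi_n(x_1,\dots,x_n,y_n))$. By \eqref{E:claim}, $e\leq k\vee f_1\vee\dots\vee f_n$. By the choice of $\gamma$, the element $e$ is supported by $\kappa-Q$. The choice of the $\nu_j$ and \eqref{E:f} give the other hypotheses of Lemma~\ref{L:evap}, for the sets $P_{\nu_1},\dots,P_{\nu_n},Q$ and their complement $Z$. So $e\leq k$.

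Now the elements
\[
\Psi_n(z_i^{n,\alpha_{\nu_1}},\dots,z_i^{n,\alpha_{\nu_n}},y_n),\qquad i=1,\dots,n,
\]
form a $w_2\dots w_n$-chain at level $\alpha$. Its first entry is congruent to $o$ modulo $k$, and its last entry is $y^*$. Since $\alpha$ was arbitrarily large, $\vv{o,y^*}\in R_k^{[n-1]}$.
\end{proof}

\section{The existence of a bridge}\label{S:exist}

We shall apply Lemma~\ref{L:HM} twice. The first application concerns pairs with repeatedly short chains, and the second concerns all pairs.

For a palindromic pattern $W$, define
\[
E^0[W]_k=B\times B,\qquad E^{m+1}[W]=(E^m[W])^W.
\]
These are systems, and they decrease with $m$. Moreover,
\begin{equation}\label{E:WW}
E^m[W]_k\circ E^m[W]_k\ci E^m[WW]_k.
\end{equation}
This follows by induction on $m$: concatenate two $W$-chains, and link any two entries through the common end.

Let $\Delta$ be obtained from $\Gamma$ by (Q), using the term $t$. To a factorization of $p\in\Delta^N$, we associate a term $T_p(x_1,\dots,x_M;z)$. For the empty product, it is $x_1$. For $g\in\Gamma$, put $T_{gp}=g(T_p,z)$. For $g=t(x,x,z)$, put
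\[
T_{gp}(\vec x,\vec y;z)=t(T_p(\vec x;z),T_p(\vec y;z),z).
\]
Then $T_p(x,\dots,x;z)=p(x,z)$. On the other hand,
\begin{equation}\label{E:T}
T_p(z,\dots,z,x,z,\dots,z;z)\in\Gamma^N,
\end{equation}
whichever of the $M$ places holds $x$.

\begin{proposition}\label{P:towers}
For every palindrome $W$, there is $m$ such that $E^m[W]_k$ is contained in $\equiv_k$ for all $k$.
\end{proposition}

\begin{proof}
Call $\Gamma$ \emph{uniform} if, for every palindrome $W$, it is nilpotent on some $E^m[W]$. The set $\set z$ is uniform, and (P) preserves uniformity by Lemma~\ref{L:P}(i). By Lemma~\ref{L:HM}, it suffices to show that (Q) does too.

Let $\Gamma$ be uniform, let $\Delta$ be obtained by (Q), and fix $W$. Choose $m$ and $N\geq1$ such that $\Gamma^N$ annihilates $E^m[WW]$. For $p\in\Delta^N$ and $1\leq i\leq M$, put
\[
d_{p,i}(x,y,z)=T_p(x,\dots,x,y,z,\dots,z;z),
\]
with $y$ in place $i$. By \eqref{E:WW} and \eqref{E:T}, $d_{p,i}$ satisfies the displayed hypothesis of Lemma~\ref{L:erosion} for every system $E^{m'}[W]$ with $m'\geq m$. Furthermore,
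\[
d_{p,1}(x,z,z)=z,\quad d_{p,i+1}(x,z,z)=d_{p,i}(x,x,z),\quad d_{p,M}(x,x,z)=p(x,z).
\]
Start with the set $\set z$, and add the terms $d_{p,i}(x,x,z)$ one at a time, for each $p$ in order of increasing $i$. By Lemma~\ref{L:erosion}, if the current set is nilpotent on $E^{m'}[W]$, then the next one is nilpotent on $E^{m'+1}[W]$. The final set contains $\Delta^N$. So $\Delta$ is nilpotent on some $E^{m'}[W]$.
\end{proof}

\begin{proposition}\label{P:Q}
The rule \textup{(Q)} preserves local nilpotence.
\end{proposition}

\begin{proof}
Let $\Gamma$ be locally nilpotent and let $\Delta$ be obtained by (Q). Suppose that there are $x,z\in B$ such that, for every $N$, some $p\in\Delta^N$ satisfies $p(x,z)\neq z$.

Let $Y_i$ be the finite set of values $T_q(\vec a;z)$, where $q$ runs over all products of $i$ members of $\Delta$, with all their factorizations, and the entries of $\vec a$ belong to $\set{x,z}$. Let $G_i$ be the finite set of maps
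\[
r\mapsto g(r,z),\qquad r\mapsto t(r,y,z),\qquad r\mapsto t(y,r,z)\qquad(g\in\Gamma,\ y\in Y_i).
\]
If $p\in\Delta^N$ and $p(x,z)\neq z$, change the arguments of $T_p(x,\dots,x;z)$ to $z$ one at a time. Some change alters the value. So there are $g_i\in G_i$, for $i<N$, such that $g_{N-1}\circ\dots\circ g_0$ separates $x$ from $z$.

By K\"onig's Lemma, there is an infinite sequence of maps $g_i\in G_i$ such that, writing $g_{j,i}=g_{i-1}\circ\dots\circ g_j$,
\begin{equation}\label{E:sep}
g_{0,i}(x)\neq g_{0,i}(z)\quad\text{for all }i.
\end{equation}

Let $\vv{x,z}$ be $w$-short modulo $0$, and let $W$ be $w$ followed by its reverse. Each $g_i$ is given by a term with parameters $x$ and $z$. If we replace the parameter $x$ by $z$, then $g_i$ becomes a map $r\mapsto g(r,z)$ with $g\in\Gamma$. Now move the parameter $x$ to $z$ along a $w$-chain. By local nilpotence, for all $j$ and $r$, the pair $\vv{g_{j,i}(r),z}$ is $w$-short modulo $0$ when $i$ is large.

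We prove by induction on $m$ that, for all $j$ and all $r,r'\in B$,
\begin{equation}\label{E:tail}
\vv{g_{j,i}(r),g_{j,i}(r')}\in E^m[W]_0\quad\text{for all large }i.
\end{equation}
This is trivial for $m=0$. Assume it for $m$. By the previous paragraph, there is $j'$ such that $\vv{g_{j,j'}(r),g_{j,j'}(r')}$ is $W$-short modulo $0$. Choose a chain for this pair at each level. By the induction hypothesis, each of these chains is carried by some $g_{j',i}$ to a chain lying in $E^m[W]_0$. One $i$ serves at cofinally many levels. So \eqref{E:tail} holds for $m+1$ and this $i$, and by compatibility for all larger $i$.

For $j=0$, $r=x$, and $r'=z$, \eqref{E:sep} and \eqref{E:tail} contradict Proposition~\ref{P:towers}.
\end{proof}

By Lemmas \ref{L:HM} and~\ref{L:P}(ii) and Proposition~\ref{P:Q}, the projection $x$ belongs to a locally nilpotent set. So $B$ has only one element, whereas $S$ is nontrivial. This contradicts the assumption made in Section~\ref{S:nil}, and proves:

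\begin{theorem}\label{T:bridge}
If $B$ has a Hobby--McKenzie term, then $B$ has a bridge.
\end{theorem}

Theorems \ref{T:terms} and~\ref{T:bridge} together give Theorem~A.

\section{Comparison of the classes $\Con\Sigma$}\label{S:compare}

For Theorem~B(ii), we need a representation by semilattices with operators. Such congruence lattices are studied in \cite{AdNa}, and representations of distributive lattices in this setting are taken up in \cite{AHNN}. We include a proof of the statement we need, without claiming priority for it. The induction on finite subsets follows the plan of \cite{Poset}.

\begin{proposition}\label{P:semil}
Every distributive algebraic lattice is isomorphic to the congruence lattice of an algebra with a semilattice operation.
\end{proposition}

\begin{proof}
Let $T$ be the distributive semilattice of compact elements. By the Ershov--Pudl\'ak Lemma \cite{Pud}, every finite subset of $T$ lies in a finite distributive $\set{\vee,0}$-subsemilattice.

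\step{Tokens.}
The elements of $T$ are \emph{tokens}. If $x$ is a token and $g=\vv{U,V,U',V'}$ is a quadruple of finite sets of tokens, then the formal expression $gx$ is a token. Define finite hulls by $H(c)=\set c$ for $c\in T$, and
\[
H(gx)=H(U'\cup V')\cup K\cup gK,\quad\text{where }K=H(U\cup V\cup\set x).
\]
Here the hull of a set is the union of the hulls of its elements. Call a finite set $G$ \emph{closed} if $H(G)=G$. Hulls are closed, and so are finite unions and intersections of closed sets.

Let $G$ be closed and put $G^g=\setm{x}{gx\in G}$. If $G^g\neq\es$, then $G^g$ is closed and contains $U\cup V$. In this case, both $G^g$ and $H(U\cup V\cup U'\cup V')$ are proper subsets of $G$, as we see by comparing the depths of the expressions.

\step{Costs.}
By induction on $|G|$, we define $d_G(x,C)\in T$ for closed $G$, $x\in G$, and $C\ci G$. Write $d_G(D,C)$ for the join of the $d_G(x,C)$ with $x\in D$. The \emph{rules} of $G$ are:
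\begin{enumerate}
\item[(a)] $\es\to c$, at cost $c$, for $c\in G\cap T$;
\item[(b)] $C\to x$, at cost $d_L(x,C)$, for closed $L\subsetneq G$ and $C\cup\set x\ci L$;
\item[(c)] $gC\to gx$, at cost $d_{G^g}(x,C\cup U)$, for $C\cup\set x\ci G^g$;
\item[(d)] $U'\cup gV\to x$, at cost $0$, for $x\in V'$, provided that $G^g\neq\es$ and $d_L(V',U')\leq d_L(V,U)$, where $L=H(U\cup V\cup U'\cup V')$.
\end{enumerate}
Choose a finite distributive $\set{\vee,0}$-subsemilattice $T_G$ containing all the costs. Define $d_G(x,C)\in T_G$ as follows: for every meet-irreducible $m$ of $T_G$, $d_G(x,C)\leq m$ if and only if $x$ can be derived from $C$ by rules of cost at most $m$. Such an element exists by distributivity. It is $0$ if $x\in C$, it is at most the cost of any rule $C\to x$, and
\[
d_G(x,C)\leq d_G(x,D)\vee d_G(D,C).
\]

Put $\lambda(c)=c$ for $c\in T$, and $\lambda(gx)=d_{H(U\cup\set x)}(x,U)$. We prove by induction on $|G|$ that, for closed $G'\subsetneq G$ and $C\ci G'$,
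\begin{equation}\label{E:cons}
d_G(x,C)=\begin{cases}d_{G'}(x,C),&\text{if }x\in G';\\ \lambda(x),&\text{if }x\in G-G'.\end{cases}
\end{equation}
By the induction hypothesis, we may omit the subscript of $d$ on proper closed subsets. The right side of \eqref{E:cons} is the cost of a rule $C\to x$ or $\es\to x$, which gives one inequality. For the other, fix $m$, and let $M$ be the set of $x\in G$ for which the right side is at most $m$. Then $C\ci M$, and we must show that $M$ is closed under the rules of cost at most $m$.

Call a subset $M'$ of a closed set $L\subsetneq G$ \emph{saturated in $L$} if it contains every $x\in L$ with $d(x,M')\leq m$. The induction hypothesis has the following consequence. If $L'\ci L$ is closed and $M'$ is saturated in $L'$, then
\begin{equation}\label{E:sat}
M'\cup\setm{x\in L-L'}{\lambda(x)\leq m}\text{ is saturated in }L.
\end{equation}

Rule (a) is clear. Rule (b) follows from \eqref{E:sat} with $L'=L\cap G'$.

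For (c), it suffices to show that $M^g=\setm{x}{gx\in M}$ contains $U$ and is saturated in $G^g$. If $G'^g=\es$, then $M^g=\setm{x\in G^g}{d(x,U)\leq m}$, and this is clear. Otherwise, the rules (c) of $G'$ show that $M^g\cap G'^g$ contains $U$ and is saturated in $G'^g$. For $x\in G^g-G'^g$, we have $\lambda(gx)=d(x,U)=\lambda(x)$. So \eqref{E:sat} applies.

A rule (d) with $G'^g\neq\es$ is a rule of $G'$. If $G'^g=\es$, then $gV\ci M$ means that $d(V,U)\leq m$. Then $d(V',U')\leq m$, and (b) applies. This proves \eqref{E:cons}.

\step{The algebra.}
By \eqref{E:cons}, the $d_G$ have a common extension $d$. Put $\delta(C,D)=d(C,D)\vee d(D,C)$ for finite sets of tokens. Union and the maps $C\mapsto gC$ do not increase $\delta$. Let $A$ be the resulting algebra, with sets at distance $0$ identified.

Every ideal $I$ of $T$ gives the congruence $\theta_I=\setm{\vv{C,D}}{\delta(C,D)\in I}$. As $\delta(\set c,\es)=c$, the map $I\mapsto\theta_I$ is an order-embedding.

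Let $\theta$ be any congruence, and let $I$ be the ideal generated by the distances of its pairs. Let $\delta(C,D)\in I$. Then $\delta(C,D)\leq\bigvee_id(V_i,U_i)$ for finitely many $\vv{U_i,V_i}\in\theta$. For $g_i=\vv{U_i,V_i,\es,\es}$, we have $g_iU_i=\es$ in $A$. So $W=\bigcup_ig_iV_i$ is $\theta$-congruent to $\es$, and $d(W,\es)=\bigvee_id(V_i,U_i)$. For $g=\vv{\es,W,C,D}$, rule (d) gives $C\cup gW=C\cup D\cup gW$ in $A$. Hence $C$ is $\theta$-congruent to $C\cup D$. By symmetry, so is $D$. Therefore, $\theta=\theta_I$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
(i). If $\Sigma$ implies $\Sigma'$, the containment is clear. Conversely, the containment gives an algebra $B$ satisfying $\Sigma'$ with $\Con B\cong\Con F$. As $\Sigma'$ fails in semilattices, $B$ generates a variety with a nontrivial congruence identity. By Theorem~A, $\Sigma$ implies $\Sigma'$.

(ii). All members of $\Con\Sigma$ are distributive, so Proposition~\ref{P:semil} applies.
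\end{proof}

Within the scope of Theorem~B(i), every known failure of an implication now separates two classes of lattices. Here are three examples. In each of them, $F$ is free on $\aleph_{\omega+1}$ generators and $\Con F$ is distributive.

\begin{corollary}\label{C:examples}\hfill
\begin{enumerate}
\item[(i)] Let $\Sigma$ be Pixley's condition $p(x,y,y)=p(x,y,x)=p(y,y,x)=x$. Then $\Con F$ is not the congruence lattice of any algebra with a lattice reduct or an Abelian group reduct.
\item[(ii)] Let $n\geq3$, and let $\Sigma$ be the condition for an $(n+1)$-ary near-unanimity term. Then $\Con F$ is not the congruence lattice of any algebra with an $n$-ary near-unanimity term.
\item[(iii)] Let $\Sigma$ be the condition for J\'onsson terms $d_0,\dots,d_4$. Then $\Con F$ is not the congruence lattice of any algebra with a near-unanimity term.
\end{enumerate}
\end{corollary}

\begin{proof}
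The algebras to be excluded generate congruence-modular varieties, so Theorem~A applies to them.

(i). They have an idempotent term satisfying
\[
t(x_1,x_2,y_1,y_2,y_3)=t(x_2,x_1,y_2,y_3,y_1),
\]
namely the join of the variables, or $y_1+y_2+y_3-x_1-x_2$. The five-element discriminator algebra belongs to $\V(\Sigma)$. Its term operations return one of their arguments and commute with all permutations. So each of them acts as a fixed projection on tuples without repetitions, and none satisfies this identity.

(ii). On $\set{0,1}$, consider the $(n+1)$-ary operation whose value is $1$ exactly when at least two arguments are $1$. It is a near-unanimity operation, and it preserves the set of nonzero $n$-tuples. No $n$-ary near-unanimity operation preserves this set, as the unit vectors show.

(iii). The algebra $\vv{\set{0,1};x\wedge(y\vee z)}$ has the J\'onsson terms $x$, $x\wedge(y\vee z)$, $x\wedge z$, $z\wedge(x\vee y)$, $z$. Each of its term operations is bounded above by a variable, so none is a near-unanimity operation.
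\end{proof}

\section{Discussion}\label{S:disc}

The hypothesis on $B$ in Theorem~A is necessary. Let $\Sigma$ be the majority condition. By Proposition~\ref{P:semil}, $\Con F$ is the congruence lattice of an algebra with a commutative idempotent binary term. But $\Sigma$ does not imply the existence of such a term, since the term operations of the two-element majority algebra are self-dual.

The restriction to two variables is necessary as well. Add to the majority condition the identity $m(x,y,z)=m(y,x,z)$. Naming an element $c$ does not change the congruences of an algebra, and it makes $m(x,y,c)$ a commutative idempotent term. The two-element majority algebra again shows that the enlarged condition does not imply the existence of such a term. Lemma~\ref{L:tags} explains why parameters give nothing new in the binary case.

Adding congruence-compatible operations to $B$ leaves $\Con B$ unchanged. So Theorem~A also limits the linear conditions obeyed by polynomials of $B$, and by all its congruence-compatible operations.

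Finally, compare Theorem~A with the theory of congruence varieties \cite{HM,KK}. There, Mal'cev conditions are related to the lattices that \emph{embed} into congruence lattices, and from that viewpoint all nontrivial congruence-distributive varieties look alike. By Theorem~B, the congruence lattices themselves separate any two inequivalent binary linear conditions that imply congruence distributivity. Such a separation requires large lattices in general: for instance, every distributive algebraic lattice with at most $\aleph_1$ compact elements is a submodule lattice \cite{RTW}.

\section{Open problems}

\begin{problem}
Does Theorem~A hold with $\aleph_2$ generators?
\end{problem}

Our result transfers only linear identities from $B$ to $\V(\Sigma)$. A test case for nonlinear ones is the following.

\begin{problem}
Is the congruence lattice of every free Pixley algebra isomorphic to the normal subgroup lattice of a group?
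\end{problem}

\begin{problem}
Characterize the containment $\Con\Sigma\ci\Con\Sigma'$ when $\Sigma$ is not binary, and when $\Sigma'$ holds in semilattices but $\V(\Sigma)$ is not congruence-distributive.
\end{problem}

The last problem asks how far the tensor product theorem of \cite{GrWe} extends to the classes separated here.

\begin{problem}
For which congruence-distributive conditions $\Sigma$ is the class of semilattices $\Conc B$, with $B$ satisfying $\Sigma$, closed under tensor products?
\end{problem}

\end{document}
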